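\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Strong unique continuation with critical first order terms in dimension $\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\K}{{\bf K}}
\newcommand{\eps}{\epsilon}
\newcommand{\OO}{{\cal O}}
\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}
\newtheorem{dref}{Definition}[section]
\newtheorem{lemma}[dref]{Lemma}
\newtheorem{theo}[dref]{Theorem}
\newtheorem{prop}[dref]{Proposition}
\newenvironment{proof}{\par\noindent{\em Proof:}}{\hfill$\Box$\medskip}
\begin{document}
\maketitle

\begin{abstract}
We study strong unique continuation at the origin for $\Delta+W\cdot\nabla$ on $\R^n$, $n\ge3$, when $W$ has the critical size $1/|x|$ and is not small. If $W$ is continuous and homogeneous of degree $-1$, we show that the property holds for all perturbations $o(1/|x|)$ of $W$ precisely when certain averages of $W$ over great circles fill an interval of length $<2$. The counterexamples are real when $W$ is real. In particular, Wolff's real counterexample for $|\Delta u|\le C|x|^{-1}|\nabla u|$ in dimension $\ge4$ has an analogue in dimension 3, for every $C>1$.
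\end{abstract}

\section{Introduction}\label{s1}

In \cite{Wo}, T. Wolff constructed in every dimension $n\ge4$ a non-trivial real-valued smooth function which vanishes to infinite order at $0\in\R^n$ and satisfies
\begin{equation}\label{1.1}
|\Delta u|\le C|x|^{-1}|\nabla u|.
\end{equation}
When $n=2$ there is no such real function, whatever the value of $C$ (Pan--Wolff \cite{PaWo}), although there are complex ones (Alinhac--Baouendi \cite{AlBa}). To our knowledge, the real case has remained open for $n=3$. We settle it by constructing a counterexample for every $C>1$ (Theorem \ref{ThW}).

In the positive direction, strong unique continuation holds for first order terms of size $|x|^{\delta-1}$, $\delta>0$ (H\"ormander \cite{Ho}), and for potentials of size $C|x|^{-2}$ with arbitrary $C$ (Pan \cite{Pa}). For (\ref{1.1}) it holds when $C$ is small (Regbaoui \cite{Re}), and $C<1/\sqrt2$ suffices (Grammatico \cite{Gr}). See Koch--Tataru \cite{KoTa} for conditions of $L^p$ type. These results restrict the size of the first order term. We shall see that when this term is continuous in the angular variables, the deciding quantity is instead the oscillation of its averages along the geodesic flow of the sphere.

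Let $n\ge3$, and write $x=r\omega$, $r=e^t$, with $\omega$ in the unit sphere $S$. The dot denotes the bilinear scalar product on $\C^n$. We identify the cosphere bundle of $S$ with the connected manifold
$$
{\cal N}=\{\zeta=\omega+i\theta;\ \omega,\theta\in S,\ \omega\cdot\theta=0\}.
$$
Then $\zeta\cdot\zeta=0$, $|\zeta|^2=2$, and the geodesic flow is $\zeta\mapsto e^{-is}\zeta$. For $w\in C(S;\C^n)$, also viewed as a homogeneous function of degree $0$, put
\begin{equation}\label{1.2}
q_w(\zeta)=w(\omega)\cdot\zeta,\qquad
\langle q_w\rangle(\zeta)=\frac1{2\pi}\int_0^{2\pi}q_w(e^{-is}\zeta)\,ds,
\end{equation}
and introduce the compact interval
\begin{equation}\label{1.3}
I(w)=\{\Re\langle q_w\rangle(\zeta);\ \zeta\in{\cal N}\}.
\end{equation}
When $w$ is real, $I(w)$ is the set of mean values of the radial component $w\cdot\omega$ over great circles.

Call $u$ {\em flat} if $\int_{|x|<\rho}|u|^2dx=\OO(\rho^\infty)$ as $\rho\to0$. We ask whether
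\begin{equation}\label{1.4}
\Delta u+r^{-1}b(x)\cdot\nabla u=0,\qquad b(x)=w(\omega)+o(1),\quad x\to0,
\end{equation}
can have a flat solution which is not identically zero near $0$. There are two cases.

\smallskip\noindent
I) {\em The length of $I(w)$ is $<2$.} Then there is no such solution, however large $w$ is, and this remains true if we add a potential $\OO(r^{-2})$. The main result in this case is Theorem \ref{ThI}, which also covers coefficients $b$ without a limit at $0$.

\smallskip\noindent
II) {\em The length of $I(w)$ is $\ge2$.} Then there is such a solution for a suitable $b$, smooth outside $0$, and both can be taken real when $w$ is real. This is Theorem \ref{ThII}.

\smallskip
The reason for the threshold is that each oriented great circle carries approximate solutions which are homogeneous of degree $k-\frac12\langle q_w\rangle(\zeta)$, where $k$ is a large integer. In case I the real parts of these numbers leave gaps, in which we can place the exponent of a Carleman weight. In case II there are no gaps, and the order of vanishing can be raised indefinitely by passing from one great circle to another.

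Averaging along a periodic flow was used by Weinstein \cite{We} to describe eigenvalue clusters. We use its non-selfadjoint form, where the conjugation is by a bounded exponential weight, as in Sj\"ostrand \cite{Sj} and Hitrik--Sj\"ostrand \cite[Section 3]{HiSj}. Here the weight solves a Cauchy--Riemann equation, a device familiar from inverse problems (Sun \cite{Su}). Building a counterexample from a chain of modes of increasing frequency is classical (\cite{Pl}, \cite{AlBa}, \cite{Wo}), and crossings between modes of a slowly varying cross-section appear in the work of Deng--Zhao \cite{DeZh} on singular spaces. The difficulty specific to real solutions in $\R^3$ is that any two great circles meet, so that the gradients of the two corresponding modes can cancel.

The paper is organized as follows.

\smallskip\noindent
In section \ref{s2} we lift spherical harmonics to ${\cal N}$.

\smallskip\noindent
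In section \ref{s3} we derive a Carleman estimate by averaging, and treat case I.

\smallskip\noindent
In section \ref{s4} we construct solutions attached to one great circle.

\smallskip\noindent
In section \ref{s5} we show how to cut off a small solution in the presence of a large one.

\smallskip\noindent
In section \ref{s6} we pass from one great circle to another.

\smallskip\noindent
In section \ref{s7} we treat case II and apply the results to real and to magnetic first order terms.

\section{Lifting spherical harmonics to the cosphere bundle}\label{s2}

Equip $S$ and ${\cal N}$ with their rotation invariant probability measures. Let $H_k\subset L^2(S)$ be the space of homogeneous harmonic polynomials of degree $k$. Define the operators $N$ and ${\cal D}$ on $S$ by $Nf=kf$ and ${\cal D}f=(\nabla f)|_S$ for $f\in H_k$. Then
\begin{equation}\label{2.1}
{\cal D}f\in(H_{k-1})^n,\qquad \|{\cal D}f\|^2=k(2k+n-2)\|f\|^2 .
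\end{equation}

Following Bargmann--Todorov \cite{BaTo}, we evaluate harmonic polynomials on null vectors:
$$
Tf(\zeta)=\gamma_kf(\overline\zeta),\qquad f\in H_k,\ \zeta\in{\cal N}.
$$
The map $f\mapsto f(\overline\zeta)$ is non-zero and commutes with rotations, and $H_k$ is irreducible. By Schur's lemma we can choose $\gamma_k>0$ so that $T$ is isometric on $H_k$. Since $Tf(e^{-is}\zeta)=e^{iks}Tf(\zeta)$, the images of the different $H_k$ are orthogonal. We get an isometry $T:L^2(S)\to L^2({\cal N})$ with
\begin{equation}\label{2.2}
TN=D_sT,
\end{equation}
where $D_s=-i\partial_s$ and $\partial_s$ is differentiation along the geodesic flow.

\begin{lemma}\label{L2.1}
When $k\to\infty$, we have
$$
\|T(k^{-1}w\cdot{\cal D}f)-q_wTf\|\le o(1)\|f\|,\qquad f\in H_k,
$$
uniformly for $w$ in any compact subset of $C(S;\C^n)$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$. We have $x_jf=f_j^++|x|^2f_j^-$, with $f_j^\pm\in H_{k\pm1}$ and $f_j^-=\partial_jf/(2k+n-2)$. Put $\vartheta_k=k/(2k+n-2)$. By (\ref{2.1}),
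$$
\sum_j\|f_j^-\|^2=\vartheta_k,\qquad \sum_j\|f_j^+\|^2=1-\vartheta_k .
$$
Since $\overline\zeta$ is a null vector, $Tf_j^+=(\gamma_{k+1}/\gamma_k)\overline\zeta_jTf$. Taking norms gives $2(\gamma_{k+1}/\gamma_k)^2=1-\vartheta_k$, so $\gamma_{k+1}/\gamma_k\to1/2$. Euler's identity gives $\sum_j\overline\zeta_jTf_j^-=\vartheta_k(\gamma_{k-1}/\gamma_k)Tf$, and hence
$$
\sum_j\|Tf_j^--\tfrac12\zeta_jTf\|^2=\vartheta_k+\frac12-\vartheta_k\frac{\gamma_{k-1}}{\gamma_k}\to0 .
$$
Thus, in $L^2({\cal N})$ and uniformly in $f$,
\begin{equation}\label{2.3}
T(\omega_jf)=\omega_jTf+o(1),\qquad T(k^{-1}\partial_jf)=\zeta_jTf+o(1).
\end{equation}
Iterating the first relation, we get $T(\varphi f)=\varphi(\omega)Tf+o(1)$ for every polynomial $\varphi$. By uniform approximation this extends to $\varphi\in C(S)$, uniformly on compact sets. Apply it with $\varphi=w_j$ to $k^{-1}\partial_jf\in H_{k-1}$, and use the second relation in (\ref{2.3}).
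\end{proof}

\section{A Carleman estimate by averaging}\label{s3}

Let $b$ be a bounded measurable $\C^n$-valued function on the unit ball $B$, and put $b_t(\omega)=b(e^t\omega)$. We assume that
\begin{equation}\label{3.1}
\hbox{the family }(b_t)_{t<0}\hbox{ is bounded and equicontinuous on }S.
\end{equation}
We also assume that for some $L>0$ and some compact interval $J$ of length $<2$,
\begin{equation}\label{3.2}
\frac1L\int_{t-L}^t\Re\langle q_{b_{t'}}\rangle(\zeta)\,dt'\in J,\qquad t<0,\ \zeta\in{\cal N}.
\end{equation}
Both assumptions hold for $b=w$ in case I. Choose $\tau_0\in\R$ and $c>0$ with $\tau_0+\frac12J\subset[c,1-c]$. In this section $\tau$ will belong to $\tau_0+\Z$.

Fix an orbit of the geodesic flow, and put $q(t,s)=q_{b_t}(e^{-is}\zeta)$ for $t<0$ and $q=0$ for $t\ge0$. Let $\langle q\rangle(t)$ be the mean value in $s$, and put $\widetilde q(t)=L^{-1}\int_{t-L}^t\langle q\rangle\,dt'$. On the cylinder $\R\times(\R/2\pi\Z)$, the function
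$$
K(t,s)=\frac1{2\pi}\Big(\frac1{1-e^{-t-is}}-1_{t>0}\Big)
$$
is integrable. The coefficient $\int Ke^{-ils}ds$ equals $e^{lt}1_{t>0}$ for $l<0$, equals $-e^{lt}1_{t<0}$ for $l>0$, and vanishes for $l=0$. Hence $(\partial_t-D_s)(K*q)=q-\langle q\rangle$, and
$$
G=\frac12K*q+\frac12\int_0^L\Big(1-\frac{t'}L\Big)\langle q\rangle(t-t')\,dt'
$$
satisfies
$$
(\partial_t-D_s)G=\tfrac12(q-\widetilde q),\qquad \|G\|_{L^\infty}\le C(1+L)\|b\|_{L^\infty}.
$$
By ellipticity $G\in H^1_{\rm loc}$, and conjugation by $e^G$ replaces $q$ by its average:
\begin{equation}\label{3.3}
e^G(\partial_t-D_s+\tau+\tfrac12q)e^{-G}=\partial_t-D_s+\tau+\tfrac12\widetilde q(t).
\end{equation}
On the Fourier mode $e^{ils}$ the right hand side is $\partial_t+p_l(t)$, with $p_l=\tau-l+\frac12\widetilde q$. By (\ref{3.2}), $\Re p_l$ has a constant sign and modulus $\ge c$ for $t<0$. Taking the real part of $((\partial_t+p_l)\phi|\phi)$, we get $c\|\phi\|\le\|(\partial_t+p_l)\phi\|$ for $\phi\in H^1$ with compact support in $t<0$.

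The bound on $G$ does not depend on the orbit. Integrating over the orbits, and writing now $q(t,\zeta)=q_{b_t}(\zeta)$, we obtain
\begin{equation}\label{3.4}
\|F\|\le C\|(\partial_t-D_s+\tau+\tfrac12q)F\|
\end{equation}
in $L^2(\R\times{\cal N})$, when $F$ has compact support in $t<0$ and $F,\partial_tF,D_sF\in L^2$.

We now return to the Laplacian. In the variables $(t,\omega)$,
$$
r^2\Delta=(\partial_t-N)(\partial_t+N+n-2),\qquad r\nabla=\omega(\partial_t-N)+{\cal D}.
$$
Let $u\in C_0^\infty(B\setminus\{0\})$, $\tau\ge1$, and put
$$
X=\partial_t+\tau-N,\qquad Y=\partial_t+\tau+N+n-2,\qquad h=Y(r^{-\tau}u).
$$
We take norms in $L^2(dt\,d\omega)$. If $\xi$ is dual to $t$, the symbol of $Y$ on $H_k$ has modulus $\ge(|\xi|+\tau+k)/\sqrt2$. Therefore
\begin{equation}\label{3.5}
\tau\|r^{-\tau}u\|+\|r^{1-\tau}\nabla u\|\le C\|h\|.
\end{equation}
Moreover,
\begin{equation}\label{3.6}
f:=r^{2-\tau}(\Delta+r^{-1}b\cdot\nabla)u=Xh+Qh,\qquad Q=b\cdot(\omega X+{\cal D})Y^{-1},
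\end{equation}
where $b$ is extended by $0$. The operator $Q$ is bounded uniformly in $\tau$, so $\|Xh\|\le\|f\|+C\|h\|$.

Let $\pi_R$ be the spectral projection onto $|\xi|\le R$, $|N-\tau|\le R$. Then $\|(1-\pi_R)h\|\le R^{-1}\|Xh\|$. For fixed $R$ and $\tau\to\infty$, we have in operator norm
$$
Q\pi_R=\tfrac12\,b\cdot{\cal D}N^{-1}\pi_R+\OO_R(1/\tau).
$$
For each $t$, $\pi_Rh$ has at most $2R+1$ components in the spaces $H_k$. By (\ref{3.1}) and Ascoli's theorem, Lemma \ref{L2.1} applies to them uniformly in $t$. It follows that
$$
\|TQh-\tfrac12qTh\|\le\frac CR\|Xh\|+o_R(1)\|h\|,\qquad\tau\to\infty .
$$
Apply (\ref{3.4}) to $F=Th$ and use (\ref{2.2}), (\ref{3.6}):
$$
\|h\|\le C\|f\|+\frac CR(\|f\|+\|h\|)+o_R(1)\|h\|.
$$
Choosing first $R$ and then $\tau$ large, we get $\|h\|\le C\|f\|$. Together with (\ref{3.5}), this gives

\begin{prop}\label{P3.1}
Assume {\rm(\ref{3.1})}, {\rm(\ref{3.2})}. There is a constant $C_0$ such that for all sufficiently large $\tau\in\tau_0+\Z$ and all $u\in C_0^\infty(B\setminus\{0\})$,
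\begin{equation}\label{3.7}
\tau\|r^{-\tau}u\|+\|r^{1-\tau}\nabla u\|\le C_0\|r^{2-\tau}(\Delta+r^{-1}b\cdot\nabla)u\|.
\end{equation}
\end{prop}

Let now $u\in H^2_{\rm loc}(B\setminus\{0\})$ be flat and satisfy
\begin{equation}\label{3.8}
|\Delta u+r^{-1}b\cdot\nabla u|\le\eps_0r^{-1}|\nabla u|+Mr^{-2}|u|,
\end{equation}
where $\eps_0=1/(2C_0)$ and $M$ is any constant. Caccioppoli's inequality on dyadic annuli shows that $\nabla u$ is flat. Let $r_0<1$ and let $\chi\in C_0^\infty(B)$ be equal to $1$ for $r\le r_0$. By density we may apply (\ref{3.7}) to $(\chi(x)-\chi(x/\rho))u$. The terms from the inner cutoff tend to $0$ with $\rho$, and for $\tau\ge2C_0M$ the right hand side of (\ref{3.8}) is absorbed. We are left with $\tau\|r^{-\tau}\chi u\|\le Cr_0^{-\tau}$, and letting $\tau\to\infty$ we see that $u=0$ for $r<r_0$. This proves the main result in case I.

\begin{theo}\label{ThI}
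Let $b$ satisfy {\rm(\ref{3.1})}, {\rm(\ref{3.2})}. For instance, let $b=w\in C(S;\C^n)$, where $I(w)$ has length $<2$. Then there is $\eps_0>0$ such that every flat $u\in H^2_{\rm loc}(B\setminus\{0\})$ which satisfies {\rm(\ref{3.8})} for some $M$ vanishes identically.
\end{theo}

\section{Solutions attached to one great circle}\label{s4}

From now on $w\in C(S;\C^n)$ is fixed. If $w$ is real, put $\K=\R$ and $[U]=\Re U$. Otherwise put $\K=\C$ and $[U]=U$. Write
$$
P_b=r\Delta+b\cdot\nabla .
$$
A smooth $\K$-valued function $u$ on $\R^n\setminus\{0\}$ is an {\em $\eps$-solution} if $P_bu=0$ for some smooth $\K^n$-valued $b$ with $|b-w|\le\eps$. This is a local property, since local choices of $b$ can be glued by a partition of unity. It is preserved by dilations.

For $\zeta\in{\cal N}$ put $z=\zeta\cdot x$. Let $\Pi(\zeta)$ be the plane spanned by $\Re\zeta$ and $\Im\zeta$, and let $Z(\zeta)=\Pi(\zeta)^\perp=\{z=0\}$. By a {\em phase} we mean a function $g=\lambda t+\gamma(\omega)$, with $\lambda\in\C$ and $\gamma\in C^\infty(S;\C)$. Its {\em defect} with respect to $(w,\zeta)$ is
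$$
\sup_S|\zeta\cdot(2r\nabla g+w)| .
$$

\begin{lemma}\label{L4.1}
There are phases with $\lambda=-\frac12\langle q_w\rangle(\zeta)$ and arbitrarily small defect.
\end{lemma}

\begin{proof}
We may assume that $z=x_1+ix_2$. Put $y=(x_3,\dots,x_n)$ and
$$
\ell(f)=\frac1{2\pi}\int_0^{2\pi}f(\cos s,\sin s,0)e^{-is}ds .
$$
Then $\ell(\zeta\cdot w)=\langle q_w\rangle(\zeta)$ and $\ell(z)=1$, so $\ell(\zeta\cdot w+2\lambda z)=0$. Since $\zeta\cdot\nabla t=z$ on $S$, we have to approximate $\zeta\cdot w+2\lambda z$ uniformly on $S$ by functions of the form $\zeta\cdot\nabla\gamma$. By the Hahn--Banach theorem, it suffices to show that a measure $\nu$ on $S$ which annihilates all these functions is a multiple of $\ell$.

Fix a multi-index $\beta$ and put $m(j,l)=\int z^j\overline z^{\,l}y^\beta d\nu$. Taking $\gamma=z^j\overline z^{\,l}y^\beta r^{-j-l-|\beta|}$, we get
$$
(j+l+|\beta|)\,m(j+1,l)=2l\,m(j,l-1),\qquad j,l\ge0 .
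$$
For fixed $p\in\Z$, the numbers $c_l=m(l+p,l)$ therefore satisfy
$$
(2l+p-1+|\beta|)\,c_l=2l\,c_{l-1},\qquad l\ge\max(0,1-p),
$$
where the right hand side is $0$ for $l=0$. If $p\ge1$, they all vanish, except when $p=1$, $\beta=0$, in which case they are all equal. If $p\le0$, either they all vanish, or $|c_l|$ is of the exact order $l^{(1-p-|\beta|)/2}$. The latter is impossible, since
$$
|c_l|\le C\sup_S|z|^{2l+p}|y|^{|\beta|}=\OO(l^{-|\beta|/2}).
$$
Thus $\nu$ has the same moments as a multiple of $\ell$.
\end{proof}

For any smooth function $g$ and $U=z^ke^g$, we have, since $\zeta\cdot\zeta=0$,
\begin{equation}\label{4.1}
\nabla U=Fa,\qquad P_bU=FE,
\end{equation}
where
\begin{equation}\label{4.2}
\begin{gathered}
F=kz^{k-1}e^g,\qquad a=\zeta+k^{-1}z\nabla g,\\
E=\zeta\cdot(2r\nabla g+b)+k^{-1}z\,(P_bg+r\nabla g\cdot\nabla g).
\end{gathered}
\end{equation}
Suppose that $r\nabla g$, $r^2\nabla^2g$ and $b$ are bounded. Then the last terms in $a$ and $E$ are $\OO(1/k)$. For large $k$ it follows that $|\nabla[U]|\ge|F|/2$, and that the equation
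\begin{equation}\label{4.3}
e\cdot a=-E
\end{equation}
has a smooth solution $e$ with values in $\R^n$ and $|e|\le2|E|$, namely the one of least norm. We then have $P_{b+e}U=0$.

\begin{lemma}\label{L4.2}
Let $g,g'$ be phases with defect $\le\eps$ with respect to $(w,\zeta)$. For all sufficiently large $k$ and all $\alpha,\alpha'\in[0,2\pi]$, there is a $4\eps$-solution equal to $[z^ke^{g+i\alpha}]$ for large $r$ and to $[z^ke^{g'+i\alpha'}]$ for small $r$.
\end{lemma}

\begin{proof}
Write $g+i\alpha=\lambda t+\gamma$ and $g'+i\alpha'=\lambda't+\gamma'$. Let $\Phi(t)$ be smooth, equal to $0$ for large positive $t$ and to $t$ for large negative $t$, with $0\le\Phi'\le1$ and $|\Phi''|$ very small. Put
$$
\widehat g=\lambda t+\gamma+(\lambda'-\lambda)\Phi+(\gamma'-\gamma)\Phi' .
$$
Then $r\nabla\widehat g=(1-\Phi')r\nabla g+\Phi'r\nabla g'+\Phi''(\gamma'-\gamma)\omega$. Take $b\in C^\infty(S;\K^n)$ with $|b-w|\le\eps/4$. For $U=z^ke^{\widehat g}$ and $k$ large we get $|E|\le3\eps/2$, uniformly in $\alpha,\alpha'$. By (\ref{4.3}), $[U]$ is a $4\eps$-solution.
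\end{proof}

When $g=\lambda t+\gamma$ is a phase, we call $U=z^ke^g$ a {\em beam} of order $\nu=k+\Re\lambda$.

\begin{dref}
For two beams we write $U\to_\eps U'$ if for every $c\in\C\setminus\{0\}$ there are $c'\in\C\setminus\{0\}$ and an $\eps$-solution equal to $[cU]$ for large $r$ and to $[c'U']$ for small $r$.
\end{dref}

There are arbitrarily small $\rho>0$ with $\rho^{i\,\Im\lambda}=1$. For such $\rho$, the dilation
\begin{equation}\label{4.4}
u(x)\mapsto\rho^\nu u(x/\rho)
\end{equation}
leaves $[cU]$ unchanged. It moves the region where $u\ne[cU]$ into an arbitrarily small ball. In particular, $\to_\eps$ is transitive.

\section{Cutting off a small solution}\label{s5}

The gradient of a beam vanishes on $Z=Z(\zeta)$, so near $Z$ it cannot absorb the error produced by cutting off a second solution. We therefore solve the equation exactly in a thin spindle around $Z$, and use the rapid decay of the correction at the tips. Let ${\cal A}$ be the annulus $|t|\le4$.

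\begin{lemma}\label{L5.1}
Let $u,v\in C^\infty({\cal A};\K)$ and $b\in C^\infty({\cal A};\K^n)$ satisfy $P_bu=P_bv=0$. Assume that for some $m\ge1$ and $0<c<1/2$,
\begin{align}
|\nabla u|&\ge c|z|^m\quad\hbox{on }{\cal A},\label{5.1}\\
|\nabla u+\delta\nabla v|&\ge c|z|^m\quad\hbox{on }{\cal R}=\{|z|<c,\ |t|<c\},\hbox{ for all }\delta>0.\label{5.2}
\end{align}
Let $\eta>0$. Then there is $\delta_0>0$ such that for $0<\delta\le\delta_0$ we can find $\widetilde u\in C^\infty({\cal A};\K)$ and $\widetilde b\in C^\infty({\cal A};\K^n)$ with
$$
P_{\widetilde b}\widetilde u=0,\qquad|\widetilde b-b|\le\eta,
$$
such that $\widetilde u=u$ near a prescribed one of the two boundary spheres and $\widetilde u=u+\delta v$ near the other. For fixed $c,m,\eta$, the number $\delta_0$ can be chosen uniformly when $u,v,b$ vary in a bounded subset of $C^\infty$.
\end{lemma}

\begin{proof}
Let $y$ be the orthogonal projection of $x$ on $Z$, and put $\sigma=\log|y|$. We arrange that $\widetilde u=u$ near $t=4$. For the other choice, replace $(t,\sigma)$ by $(-t,-\sigma)$ below. With $\kappa>0$ small and fixed, put
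$$
R=\kappa\sigma^2(3-\sigma)^2,\qquad\Omega=\{0<\sigma<3,\ |z|<R\}.
$$
In $\Omega$ we have $t=\sigma+\OO(\kappa^2)$. Poincar\'e's inequality on the discs $y={\rm const}$ gives
\begin{equation}\label{5.3}
\|\phi/R\|_{L^2}\le\|\nabla\phi\|_{L^2},\qquad\phi\in H_0^1(\Omega).
\end{equation}
Let $\chi(t)$ be smooth, equal to $1$ for $t\le1$ and to $0$ for $t\ge2$, and put $f=P_b(\chi v)$. In $\Omega$, $f$ is supported where $1/2\le\sigma\le5/2$. For small $\kappa$, (\ref{5.3}) and the Lax--Milgram lemma, applied to $-r^{-1}P_b$, give a $\K$-valued $\phi\in H_0^1(\Omega)$ with $P_b\phi=-f$.

We estimate $\phi$ by Agmon's method. Let $\Psi$ be real, bounded and Lipschitz, with $|\nabla\Psi|\le1/(2R)$. Then
$$
\Re\int\nabla\phi\cdot\nabla(e^{2\Psi}\overline\phi)=\|\nabla(e^\Psi\phi)\|^2-\||\nabla\Psi|e^\Psi\phi\|^2\ge\tfrac34\|\nabla(e^\Psi\phi)\|^2 .
$$
When the equation is tested against $e^{2\Psi}\overline\phi$, the first order term contributes $\OO(\kappa)\|\nabla(e^\Psi\phi)\|^2$, by (\ref{5.3}). Hence $\|e^\Psi\phi\|\le C\|e^\Psi f\|$. By truncation, we may take for $\Psi$ a small multiple of the distance from $\sigma$ to $[1/2,5/2]$ in the metric $|d\sigma|/R$. This function vanishes on the support of $f$, and it is $\ge R^{-1/2}/C$ near $\sigma=0$ and $\sigma=3$. Interior elliptic estimates on balls of radius $R/8$ now give
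\begin{equation}\label{5.4}
\partial^\beta\phi=\OO(R^\infty)\quad\hbox{for }|z|\le3R/4,\hbox{ for every }\beta.
\end{equation}

Let $\chi_1$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty[$, and put
$$
\widetilde v=\chi v+\chi_1(|z|/R)\phi,\qquad\widetilde u=u+\delta\widetilde v ,
$$
where the second term in $\widetilde v$ is extended by $0$. By (\ref{5.4}), $\widetilde v$ is smooth, and $\widetilde u$ has the required form near the boundary.

Let $\Sigma$ be the support of $P_b\widetilde v$. Since $P_b\widetilde v=0$ in the part of $\Omega$ where $|z|<R/2$, the set $\Sigma$ meets $Z$ at most at the tips $\sigma=0$ and $\sigma=3$. Near them it is contained in $\{R/2\le|z|\le3R/4\}$, where $\phi$ and its derivatives are $\OO(|z|^\infty)$. The first tip lies in ${\cal R}$, where $\chi=1$, and $\chi=0$ near the second one. Consequently,
$$
|P_b\widetilde v|\le C|z|^m\hbox{ on }\Sigma,
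$$
$$
|\nabla(\widetilde v-v)|\le C|z|^m\hbox{ on }\Sigma\cap{\cal R},\qquad
|\nabla\widetilde v|\le C|z|^m\hbox{ on }\Sigma\setminus{\cal R}.
$$
For small $\delta$, (\ref{5.1}) and (\ref{5.2}) then give $|\nabla\widetilde u|\ge c|z|^m/2$ on $\Sigma$. Put
\begin{equation}\label{5.5}
\widetilde b=b-(P_b\widetilde u)\,\overline{\nabla\widetilde u}\,/\,|\nabla\widetilde u|^2
\end{equation}
on $\Sigma\setminus Z$, and $\widetilde b=b$ elsewhere. Then $P_{\widetilde b}\widetilde u=0$ and $|\widetilde b-b|\le C\delta$. The difference $\widetilde b-b$ is smooth away from the tips, and at the tips all its derivatives vanish to infinite order, by (\ref{5.4}). All the constants have the stated uniformity.
\end{proof}

\section{Passing from one great circle to another}\label{s6}

Put $\mu(\zeta)=-\frac12\Re\langle q_w\rangle(\zeta)$. We say that $\zeta_1,\zeta_2\in{\cal N}$ are in {\em general position} if $\Pi(\zeta_1)\cap\Pi(\zeta_2)=\{0\}$ when $n\ge4$, and if $\Pi(\zeta_1)\ne\Pi(\zeta_2)$ when $n=3$. Fix such a pair, and write $z_j=\zeta_j\cdot x$, $Z_j=Z(\zeta_j)$. Let $d_1,d_2\in\Z$ and $\eps>0$ satisfy
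\begin{equation}\label{6.1}
|d_1+\mu(\zeta_1)-d_2-\mu(\zeta_2)|\le\eps .
\end{equation}

The two great circles have at most two points in common. So there is $\psi\in C(S;[0,4\eps])$ which vanishes on the first circle and has mean value $\ge3\eps$ on the second. Adding $\psi\omega$ to $w$ leaves $\mu(\zeta_1)$ unchanged and lowers $\mu(\zeta_2)$ by at least $3\eps/2$. After smoothing we get $w'\in C^\infty(S;\K^n)$ with $|w'-w|\le5\eps$, whose function $\mu'$ satisfies
$$
d_1+\mu'(\zeta_1)>d_2+\mu'(\zeta_2).
$$
Let $0<\eta\le\eps/2$, to be chosen below. By Lemma \ref{L4.1} there are phases $g_j$ with $\lambda_j=-\frac12\langle q_{w'}\rangle(\zeta_j)$ and defect $\le\eta$ with respect to $(w',\zeta_j)$. Their defects with respect to $(w,\zeta_j)$ are $\le8\eps$. The beams
$$
U_j=z_j^{k+d_j}e^{g_j+i\alpha_j},\qquad\alpha_j\in\R/2\pi\Z,\quad j=1,2,
$$
have orders $\nu_1>\nu_2$. Let $F_j,a_j,E_j$ be given by (\ref{4.2}) with $b=w'$.

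In steps a) and b), $C$ denotes constants which depend only on $\zeta_1,\zeta_2$, and $k$ is large, depending on $w',\eta,g_1,g_2,d_1,d_2$. In particular $|E_j|\le2\eta$. We look for smooth $u_1,u_2$ and $b$ on $\R^n\setminus\{0\}$, with values in $\K$ and $\K^n$, such that
\begin{equation}\label{6.2}
P_bu_1=P_bu_2=0,\qquad|b-w'|\le C\eta,\qquad|\nabla u_j|\ge|F_j|/4 .
\end{equation}

\smallskip\noindent
a) {\em The case $\K=\C$ or $n\ge4$.} The map $\K^n\ni e\mapsto(e\cdot\zeta_1,e\cdot\zeta_2)\in\C^2$ is onto. Since $a_j\to\zeta_j$ as $k\to\infty$, the two equations $e\cdot a_j=-E_j$ have a common smooth solution, homogeneous of degree $0$, with $|e|\le C\eta$. Then (\ref{6.2}) holds with $u_j=[U_j]$ and $b=w'+e$. The vectors $\nabla u_j$ lie in the spaces $[\C a_j]$, and the angle between these two spaces is bounded from below. Hence
\begin{equation}\label{6.3}
|\nabla u_1+\delta\nabla u_2|\ge|\nabla u_1|/C,\qquad|\nabla u_2+\delta\nabla u_1|\ge|\nabla u_2|/C,\qquad\delta>0.
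\end{equation}

\smallskip\noindent
b) {\em The case $\K=\R$, $n=3$.} We now have four real equations for the three components of $e$, and we shall also modify the beams. The lines $Z_1,Z_2$ meet only at $0$. Choose $\psi_j\in C^\infty(S;[0,1])$ with disjoint supports and $\psi_j=1$ near $Z_j\cap S$. Let $e_j$ solve (\ref{4.3}) for $U_j$, and put $b_0=w'+\psi_1e_1+\psi_2e_2$. Then
$$
P_{b_0}U_j=F_jE_j^0,\qquad|E_j^0|\le C\eta .
$$
Here $E_j^0$ is homogeneous of degree $0$, it vanishes for $|z_j|\le r/C$, and its derivatives on $S$ are bounded uniformly in $k$.

Let $X_1$ be the unit vector in the direction of $\Re a_2\times\Im a_2$, and let $X_2$ be the one in the direction of $\Re a_1\times\Im a_1$. Then
\begin{equation}\label{6.4}
X_1\cdot\nabla U_2=X_2\cdot\nabla U_1=0,\qquad|X_j\cdot a_j|\ge1/C .
\end{equation}
Put
$$
p_j=X_j\cdot\nabla\Re U_j=\Re(F_j\,X_j\cdot a_j).
$$
A multiple of $X_j$ can absorb an error which is divisible by $p_j$, so we correct $\Re U_j$ in order to get such an error.

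We make the estimates for $1\le r\le2$, $|z_j|\ge r/C$, uniformly in $\alpha_j$. They extend to all $r$ by dilation, since a dilation only multiplies $U_j$ by a positive constant and changes $\alpha_j$. We have
$$
\nabla p_j=\Re\Big(F_j\,(X_j\cdot a_j)\,\frac k{z_j}\,(\zeta_j+o(1))\Big),\qquad k\to\infty,
$$
and $|\Re(c\zeta_j)|=|c|$ for every $c\in\C$. Thus $|\nabla p_j|\ge k|F_j|/C$. Moreover, for $|\beta|\le3$,
$$
|\partial^\beta p_j|\le Ck^{|\beta|}|F_j|,\qquad|\partial^\beta(F_jE_j^0)|\le C\eta k^{|\beta|}|F_j| .
$$
Define
$$
f_j=-\frac{\Re(F_jE_j^0)}{2r|\nabla p_j|^2},\qquad u_j=\Re U_j+f_jp_j^2,
$$
with $f_j=0$ near $Z_j$. Then
\begin{equation}\label{6.5}
|\partial^\beta f_j|\le C\eta\,k^{|\beta|-2}|F_j|^{-1},\qquad
|\partial^\beta(f_jp_j^2)|\le C\eta\,k^{|\beta|-2}|F_j|,\qquad|\beta|\le2 .
\end{equation}
The term $2rf_j|\nabla p_j|^2$ in $P_{b_0}(f_jp_j^2)$ cancels $P_{b_0}\Re U_j$. We get
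$$
P_{b_0}u_j=p_jm_j,\qquad\nabla(f_jp_j^2)=p_j\Gamma_j,
$$
where
$$
m_j=2f_jP_{b_0}p_j+4r\nabla f_j\cdot\nabla p_j+p_jP_{b_0}f_j,\qquad\Gamma_j=2f_j\nabla p_j+p_j\nabla f_j .
$$
By (\ref{6.5}), $|m_j|\le C\eta$ and $|\Gamma_j|\le C\eta/k$. If $b=b_0+s_1X_1+s_2X_2$, then (\ref{6.4}) gives
$$
P_bu_j=p_j\big(m_j+s_j+(s_1X_1+s_2X_2)\cdot\Gamma_j\big),\qquad j=1,2.
$$
Setting the two brackets equal to $0$, we get a real linear system for $(s_1,s_2)$ whose matrix is $1+\OO(1/k)$. Its solution is smooth and satisfies $|s_j|\le C\eta$. This proves (\ref{6.2}).

We shall need two more facts in this case. First, $u_j$ can be joined to $\Re U_j$. Indeed, if $\chi(t)$ is a translate of a fixed cutoff function and $u=\Re U_j+\chi f_jp_j^2$, then (\ref{6.5}) gives $|P_{b_0}u|\le C\eta|\nabla u|$, and $P_{b_0}u=0$ near $Z_j$. By the formula (\ref{5.5}), $u$ solves an equation whose coefficient is smooth and within $C\eta$ of $w'$.

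Second, fix $\alpha_1,\alpha_2$ so that $p_2\ne0$ at the two points of $Z_1\cap S$ and $p_1\ne0$ at the two points of $Z_2\cap S$. This excludes only finitely many values. Near $Z_1\cap S$ we have $X_2\cdot\nabla u_1=0$, while $X_2\cdot\nabla u_2=p_2(1+X_2\cdot\Gamma_2)\ne0$. So the first inequality in (\ref{6.3}) holds near $Z_1\cap S$, with a constant which may now depend on all the data. Likewise the second one holds near $Z_2\cap S$, and it does so uniformly if we let $\alpha_2$ vary while keeping $\alpha_1$ fixed.

\smallskip\noindent
c) {\em Gluing.} In both cases, fix $\eta$ so small that $(C+1)\eta\le\eps$, and then fix any sufficiently large $k$. Apply Lemma \ref{L5.1} with $z=z_1$, $u=u_1$, $v=u_2$. For some $\delta>0$ we get a $6\eps$-solution equal to $u_1$ for $t\ge4$ and to $u_1+\delta u_2$ for $t\le-4$.

Let $\rho\to0$ with $\rho^{i\,\Im\lambda_1}=1$. Then
$$
(u_1+\delta u_2)(\rho x)=\delta\rho^{\nu_2}\big(u_2^\rho(x)+\delta'u_1(x)\big),\qquad\delta'=\rho^{\nu_1-\nu_2}/\delta\to0 .
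$$
Here $u_2^\rho$ and $b(\rho\,\cdot)$ are obtained from $u_2$ and $b$ by changing $\alpha_2$. They stay in a bounded subset of $C^\infty({\cal A})$, and (\ref{5.1}), (\ref{5.2}) hold uniformly with $z=z_2$, $u=u_2^\rho$, $v=u_1$. For small $\rho$, Lemma \ref{L5.1} therefore removes $u_1$ on the inner side of $\rho{\cal A}$. In case b) we finally join $u_1$ to $\Re U_1$ further out, and $u_2$ to $\Re U_2$ further in.

We now have a $6\eps$-solution equal to $[U_1]$ for large $r$ and to $\delta[U_2]$ for small $r$. Lemma \ref{L4.2}, with $g=g'=g_1$, allows us to start from any other value of $\alpha_1$. We have proved:

\begin{prop}\label{P6.1}
Let $\zeta_1,\zeta_2$ be in general position and assume {\rm(\ref{6.1})}. Then there are phases $g_j$, with defect $\le8\eps$ with respect to $(w,\zeta_j)$, such that for all sufficiently large $k$,
$$
z_1^{k+d_1}e^{g_1}\ \to_{32\eps}\ z_2^{k+d_2}e^{g_2}.
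$$
\end{prop}

\section{Flat solutions and applications}\label{s7}

Assume that we are in case II. Then $\mu({\cal N})$ is an interval of length $\ge1$, so
\begin{equation}\label{7.1}
\Z+\mu({\cal N})=\R .
\end{equation}
Fix $\zeta\in{\cal N}$ and put $z=\zeta\cdot x$. Given $\eps>0$, take an integer $l>\max(1,1/\eps)$. By (\ref{7.1}) there are $(\zeta_j,d_j)\in{\cal N}\times\Z$, $0\le j\le l$, with
$$
(\zeta_0,d_0)=(\zeta,0),\qquad(\zeta_l,d_l)=(\zeta,1),\qquad d_j+\mu(\zeta_j)=\mu(\zeta)+j/l .
$$
General position with respect to a given point is an open and dense condition. After a small perturbation of $\zeta_1,\dots,\zeta_{l-1}$, Proposition \ref{P6.1} therefore applies to every consecutive pair. Lemma \ref{L4.2} joins the two phases which occur at each $\zeta_j$. We conclude that if $g,g'$ are phases with defect $\le\eps$ with respect to $(w,\zeta)$, then
\begin{equation}\label{7.2}
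z^ke^g\to_{32\eps}z^{k+1}e^{g'}\quad\hbox{for all sufficiently large }k.
\end{equation}

Let $g^{(m)}$, $m\ge0$, be phases given by Lemma \ref{L4.1}, with defect $\le2^{-m}\eps$. Choose $k_0<k_1<\dots$ so that for $k\ge k_m$, (\ref{7.2}) holds with $2^{-m}\eps$ in place of $\eps$, for $g=g^{(m)}$ and $g'\in\{g^{(m)},g^{(m+1)}\}$. Put $U_k=z^ke^{g^{(m)}}$ for $k_m\le k<k_{m+1}$. Then $U_k$ has order $\nu_k=k+\mu(\zeta)$, and
$$
U_k\to_{\eps_k}U_{k+1},\qquad\eps_k\le32\eps,\quad\eps_k\to0 .
$$

We assemble these transitions by induction, starting with $c_{k_0}=1$. Given $c_k$, take an $\eps_k$-solution $u^k$ equal to $[c_kU_k]$ for large $r$ and of the form $[c'U_{k+1}]$ for small $r$. Since $\nu_{k+1}>\nu_k$, we have
$$
|\partial^\beta u^k|\le C_kr^{\nu_k-|\beta|}\quad\hbox{on }\R^n\setminus\{0\},\qquad|\beta|\le k,
$$
and this bound is invariant under (\ref{4.4}). Choose $0<r_k\le\min(1,1/C_k)$. If $k>k_0$, we also require that $r_k\le r_{k-1}/4$ and that $u^{k-1}=[c_kU_k]$ for $r\le2r_k$. After a dilation (\ref{4.4}), we have $u^k=[c_kU_k]$ for $r\ge r_k/2$, and $u^k=[c_{k+1}U_{k+1}]$ near $0$ with some $c_{k+1}\ne0$.

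Put $u=u^{k_0}$ for $r\ge r_{k_0}$, and $u=u^k$ for $r_{k+1}\le r\le r_k$. On the latter annulus,
$$
|\partial^\beta u|\le r^{\nu_k-1-|\beta|},\qquad|\beta|\le k .
$$
Hence $u$ extends to a smooth function on $\R^n$, all of whose derivatives vanish at $0$. Near $r=r_k$ it equals $[c_kU_k]$, which is not identically zero. Gluing the coefficients by a partition of unity and renaming $\eps$, we get the main result in case II.

\begin{theo}\label{ThII}
Let $n\ge3$ and $w\in C(S;\C^n)$, and assume that $I(w)$ has length $\ge2$. For every $\eps>0$ there are $u\in C^\infty(\R^n)$ and $b\in C^\infty(\R^n\setminus\{0\};\C^n)$ such that
$$
\Delta u+|x|^{-1}b\cdot\nabla u=0,\qquad|b-w|\le\eps,\qquad b(x)-w(x/|x|)\to0\hbox{ as }x\to0 .
$$
The function $u$ vanishes to infinite order at $0$, but does not vanish identically in any neighborhood of $0$. If $w$ is real, then $u$ and $b$ can be taken real.
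\end{theo}

We now specialize to real coefficients, for which $\Re q_w=w\cdot\omega$. Given $C>1$, take $1<C'<C$ and a continuous function $\varphi:S\to[-C',C']$ with mean value $\ge1$ on one great circle and $\le-1$ on another. This is possible because the two circles have at most two points in common. For $w=\varphi\omega$ we have $I(w)\supset[-1,1]$, so Theorem \ref{ThII} applies with $\eps=C-C'$. The resulting $b$ satisfies (\ref{3.1}), since it is continuous and $b_t\to w$ uniformly as $t\to-\infty$. Combining this with Theorem \ref{ThI}, we obtain

\begin{theo}\label{ThW}
Let $n\ge3$.

\smallskip\noindent
a) For every $C>1$ there is a real-valued $u\in C^\infty(\R^n)$ which vanishes to infinite order at $0$, does not vanish identically near $0$, and satisfies
$$
|\Delta u|\le C|x|^{-1}|\nabla u| .
$$
More precisely, $\Delta u+|x|^{-1}b\cdot\nabla u=0$, where $b$ is real and smooth outside $0$, satisfies {\rm(\ref{3.1})}, and $|b|\le C$.

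\smallskip\noindent
b) Let $b$ be real and satisfy {\rm(\ref{3.1})}, and assume that $\sup|b\cdot\omega|<1$. Let $V=\OO(|x|^{-2})$. Then every flat solution $u\in H^2_{\rm loc}(B\setminus\{0\})$ of
$$
\Delta u+|x|^{-1}b\cdot\nabla u+Vu=0
$$
vanishes identically, however large the tangential part of $b$ is.
\end{theo}

Thus $1$ is the critical constant for real coefficients satisfying (\ref{3.1}). Without that assumption, the critical constant for real solutions of (\ref{1.1}) lies in $[1/\sqrt2,1]$, by \cite{Gr} and part a). We have not determined it.

\medskip\noindent
{\em Remark.} Let $A$ be a real $C^1$ vector potential on $\R^n\setminus\{0\}$, homogeneous of degree $-1$, and let $V=\OO(|x|^{-2})$. The equation $((D-A)^2+V)u=0$, where $D=-i\nabla$, implies (\ref{3.8}) with $b=w=-2irA$. Here $\Re\langle q_w\rangle$ is $1/\pi$ times the circulation of $A$ along the oriented great circle. By Theorem \ref{ThI}, strong unique continuation holds at $0$ as soon as
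$$
\Big|\oint A\cdot dx\Big|<\pi\quad\hbox{along every great circle},
$$
that is, when the magnetic flux through every great circle is less than half a flux quantum.

\end{document}
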